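\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ml}{\M_0^l}
\newcommand{\dM}{d_{\M}}
\newcommand{\per}[1]{\widehat{\delta_{#1}}}
\newcommand{\freq}{\operatorname{freq}}
\newcommand{\mk}{{\triangleright}}

\begin{document}

\title[Zero-noise limit measures without counters]
{Realization of zero-noise limit measures of cellular automata without age counters}
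\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marsan and Sablik proved that every connected, compact, $\Pi_2$-computable set of
shift-invariant measures is the set of zero-noise limits of some cellular automaton
perturbed by a uniform noise, and that this set can be uniformly approached. In their
construction, computations started by the noise compete by comparing their ages. We give
a short, self-contained proof in which no age is stored or compared. Three kinds of
particles, which destroy one another cyclically, are enough to limit the life of a
computation to about $\epsilon^{-1/2}$ steps at noise level $\epsilon$. The computation
is that of an ordinary one-head Turing machine, and the automaton has radius one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cellular automaton updates all the cells of a configuration at once, using the same
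local rule everywhere. Suppose that after each update every cell, independently and with
probability $\epsilon$, is overwritten by a uniformly random symbol. The resulting Markov
chain has a nonempty set $\M_\epsilon$ of stationary shift-invariant measures. This set is
a single point for many automata~\cite{MST19}, but not for all~\cite{Gacs01}. The
accumulation points of $\M_\epsilon$ as $\epsilon\to0$ form the set $\Ml$ of zero-noise
limit measures, which describes the statistical behaviours that remain visible under a
very weak noise.

Marsan and Sablik~\cite{MS24} asked which sets occur as $\Ml$. They showed that $\Ml$ is
compact and connected. They also showed that it is $\Pi_2$-computable when it is uniformly
approached, that is, when every selection $\pi_\epsilon\in\M_\epsilon$ accumulates on all
of it. Their main result \cite[Theorem~5.1]{MS24} is the converse: every set with these
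three properties occurs, and is uniformly approached. Analogous characterizations are
known for the limit measures of a deterministic cellular automaton~\cite{HS18} and for the
ground states of finite-range lattice models~\cite{GST25}.

The purpose of this article is to give a simpler proof of that converse
(Theorem~\ref{thm:main}). We keep the general plan of~\cite{MS24}, which goes back
to~\cite{HS18}. An error starts a computation. The computation occupies little space and
feeds a moving stream with periodic words, which follow the target set more and more
closely. A weaker noise lets it run for longer. The difficulty is that errors also damage
computations, so that these must be removed, whatever state they are in, after a time that
is long but much shorter than $1/\epsilon$.

The proof in~\cite{MS24}, which is the only earlier one we know, solves this with the
counter technique of~\cite{DPST11}, as developed in~\cite{HS18,ENT23}: when two
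constructions meet, the younger one survives. This calls for binary counters on both
sides of each construction and a protocol of signals to compare them. That proof also uses
a clock for the times $2^{2^n}$, two loops synchronized by a firing squad to produce the
stream, and an estimate of the law of the phase of the displayed word.

We need none of these. The main new ingredient is a system of three particles with
velocities $0$, $-1$ and $+1$, each of which destroys one of the other two. Its rule is the
single line~\eqref{eq:particles}. One lemma, applied three times, shows that under noise
no particle lives much longer than $\epsilon^{-1/2}$
(Proposition~\ref{prop:lifetime}). We attach the computations to the motionless particles
and let the stream erase everything that they do not shelter. Two further observations
shorten the rest. A Turing machine that writes two letters at each left move fills a
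stream moving to the right, with no gap and no overlap. Moreover, by shift-invariance it is enough
to count patterns in one long window, so the phase is irrelevant.

Cyclic predation is familiar from cyclic cellular automata~\cite{Fisch90}, and particles
with these three velocities from ballistic annihilation~\cite{HST18}. Annihilating gliders
under noise are studied in~\cite{MST19}. We have not found the system
\eqref{eq:particles} in the literature, and we use no result about these related models.

Section~\ref{sec:setting} fixes the definitions. Section~\ref{sec:computable} recalls how
a connected $\Pi_2$-computable set is described by a sequence of words. This is known, and
we include a short proof for completeness. Section~\ref{sec:realization} contains the
construction and its analysis. We do not revisit the obstructions proved in~\cite{MS24},
nor its results on automata that read the bias of the noise.

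One question is left open. For our automaton the diameter of $\M_\epsilon$ tends to $0$,
but the proof does not tell whether $\M_\epsilon$ is a single point for small $\epsilon$.

\section{Zero-noise limits of a cellular automaton}\label{sec:setting}

\subsection{Shift-invariant measures}

For a finite alphabet $\A$, let $\M(\A^\Z)$ be the set of shift-invariant probability
measures on $\A^\Z$. It is compact for the topology of convergence on the cylinders $[u]$,
$u\in\A^*$, which is induced by the distance
\[
\dM(\mu,\nu)=\sum_{n\ge0}\frac1{2^{n+1}}\sum_{u\in\A^{2n+1}}\bigl|\mu([u])-\nu([u])\bigr|.
\]
If $\A\subset\B$, we regard $\M(\A^\Z)$ as a subset of $\M(\B^\Z)$.

For a nonempty word $w$, the \emph{periodic measure} $\per{w}$ is the uniform measure on
the shifts of $\cdots www\cdots$. Periodic measures are dense in
$\M(\A^\Z)$~\cite{Par61}. An algorithm handles $\per w$ through the word $w$, and can
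compute the distance between two periodic measures to any precision.

For words $u,v$ with $|u|\le|v|$, let $\freq(u,v)$ be the number of occurrences of $u$ in
$v$, divided by $|v|-|u|+1$. If a random configuration $X$ has a shift-invariant law $\pi$,
then
\begin{equation}\label{eq:freq}
\pi([u])=\mathbb{E}\,\freq(u,X_0\cdots X_{\ell-1})\qquad\text{for all }\ell\ge|u|.
\end{equation}

\subsection{Perturbation by a uniform noise}

A \emph{cellular automaton of radius one} is a map $F:\B^\Z\to\B^\Z$ of the form
$F(x)_i=f(x_{i-1},x_i,x_{i+1})$. A \emph{site} is a point $(i,t)\in\Z^2$, where $i$ is the
\emph{column} and $t$ is the time. In the \emph{uniform noise} of level $\epsilon$, each
site is an \emph{error} with probability $\epsilon$, each error receives a uniformly chosen
symbol of $\B$, and all these choices are independent. The perturbed automaton is the
Markov chain $(X^t)$ given by
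\[
X^t_i=\begin{cases}
\text{the symbol received by }(i,t)&\text{if }(i,t)\text{ is an error},\\
F(X^{t-1})_i&\text{otherwise}.
\end{cases}
\]
We write $\M_\epsilon$ for the set of its stationary measures in $\M(\B^\Z)$, which is
nonempty by the usual averaging argument. For $\pi\in\M_\epsilon$, Kolmogorov's extension
theorem provides a \emph{stationary diagram}: a process $(X^t)_{t\in\Z}$, defined together
with the noise, which satisfies the relation above and in which every $X^t$ has law $\pi$.

\begin{defn}
The set $\Ml$ of \emph{zero-noise limit measures} consists of the limits of convergent
sequences $\pi_j\in\M_{\epsilon_j}$ with $\epsilon_j\to0$. It is \emph{uniformly
approached} if, for every family $(\pi_\epsilon)_{\epsilon>0}$ with
$\pi_\epsilon\in\M_\epsilon$, the set of accumulation points of $\pi_\epsilon$ as
$\epsilon\to0$ equals $\Ml$.
\end{defn}

\section{Computable sets of measures}\label{sec:computable}

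\begin{defn}
A nonempty compact set $\K\subset\M(\A^\Z)$ is \emph{$\Pi_2$-computable} if there is a
decidable predicate $R$ such that, for every periodic measure $x$ and every rational
$\rho>0$,
\[
\dM(x,\K)\le\rho\iff\forall a\in\N,\ \exists b\in\N,\ R(x,\rho,a,b).
\]
\end{defn}

The following description comes from~\cite{HS18,GST25}. It is also the starting point
of~\cite{MS24}.

\begin{prop}\label{prop:words}
Let $\K\subset\M(\A^\Z)$ be nonempty, compact, connected and $\Pi_2$-computable. There is a
computable sequence of nonempty words $(w_n)_{n\ge1}$ such that
$\dM(\per{w_n},\per{w_{n+1}})\to0$ and the set of accumulation points of $(\per{w_n})$ is
$\K$.
\end{prop}

\begin{proof}
We first obtain the right accumulation points. Enumerate the pairs $(x_i,\rho_i)$ formed by
a periodic measure and a positive rational. Call a periodic measure $y$
\emph{$k$-admissible} if, for each $i\le k$,
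\[
\dM(y,x_i)>\rho_i\qquad\text{or}\qquad\forall a\le k,\ \exists b,\ R(x_i,\rho_i,a,b).
\]
This is semi-decidable. For all $k$ in parallel, search for one $k$-admissible $y$ with
$\dM(y,x_k)<\rho_k$. List the results as $y_1,y_2,\dots$ in the order in which they are
found.

If $\mu\in\K$, then for each $k$ all periodic measures close enough to $\mu$ are
$k$-admissible. So the $k$-th search succeeds whenever $\dM(\mu,x_k)<\rho_k$. Hence the list
is infinite and accumulates at $\mu$. If $\mu\notin\K$, choose $i$ with
$\dM(\mu,x_i)<\rho_i<\dM(x_i,\K)$. For large $k$ the second alternative fails for this $i$.
Thus $\dM(y_n,x_i)>\rho_i$ for all large $n$, and the list does not accumulate at $\mu$.

We now shorten the steps. Consider the chains $y_{i_0},\dots,y_{i_s}$ with $i_0=n$,
$i_s=n+1$ and distinct indices at most $n+1$. The \emph{cost} of a chain is the largest of
the numbers $1/i_j$ and $\dM(y_{i_j},y_{i_{j+1}})$. There are finitely many chains, so we
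can compute one whose cost is within $1/n$ of the minimum.

This minimum tends to $0$. Indeed, given $\delta>0$, compactness gives $k>1/\delta$ such
that every $y_i$ with $i\ge k$ is within $\delta$ of $\K$. For large $n$, every point of
$\K$ is within $\delta$ of one of $y_k,\dots,y_n$. Since $\K$ is connected, any two of its
points are joined inside $\K$ by finitely many steps of length at most $\delta$. Therefore
$y_n$ is joined to $y_{n+1}$ through $y_k,\dots,y_{n+1}$ by steps of length at most
$3\delta$. Removing loops gives a chain of cost at most $3\delta$.

Concatenate the computed chains. In the resulting sequence the steps tend to $0$, the
indices tend to infinity, and every $y_n$ occurs. So its set of accumulation points is
still $\K$.
\end{proof}

\section{The realization theorem}\label{sec:realization}

\begin{thm}[{Marsan and Sablik \cite[Theorem~5.1]{MS24}}]\label{thm:main}
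Let $\K\subset\M(\A^\Z)$ be nonempty, compact, connected and $\Pi_2$-computable. There are
a finite alphabet $\B\supset\A$ and a cellular automaton $F$ on $\B^\Z$ whose perturbation
by the uniform noise satisfies $\Ml=\K$, with $\Ml$ uniformly approached.
\end{thm}

Throughout this section, $\K$ is fixed and $(w_n)$ is given by
Proposition~\ref{prop:words}.

\subsection{Outline}

The automaton has three layers.
\begin{itemize}
\item The \emph{particle layer} ignores the other two. Its particles are created by errors
only, and the motionless ones are called \emph{walls}. Under noise, all particles are short-lived
and therefore sparse (Section~\ref{sec:collisions}).
\item The \emph{machine layer} runs a Turing machine just to the right of each wall. Its
empty symbol moves to the right and erases whatever it meets, until it is stopped by a
wall.
\item The \emph{letter layer} is a stream of letters of $\A$ moving to the right, on which
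the machines write repetitions of the words $w_n$ (Sections~\ref{sec:printer}
and~\ref{sec:wall}).
\end{itemize}
To see what a window contains, we follow the stream backwards in time until we meet a wall.
With high probability this wall is recent and has never been disturbed, so the window shows
a piece of the output of its machine (Section~\ref{sec:window}).

\subsection{The printing machine}\label{sec:printer}

A \emph{printer} is a deterministic Turing machine with one tape, whose cells are
$0,1,2,\dots$. It starts at cell $0$ on a blank tape, never halts or leaves the tape, and
moves one cell left or right at every step. Each transition that moves left is labelled by
a two-letter word over $\A$, which it \emph{prints}. Each printed pair is placed to the left
of the previous ones, and the resulting word is denoted $\cdots o_3o_2o_1$. Counting left
moves, we see that
\begin{equation}\label{eq:count}
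\text{if the head is at cell $j$ after $\tau$ steps, then exactly $\tau-j$ letters have been printed.}
\end{equation}

\begin{lem}\label{lem:printer}
There are a printer and a nondecreasing function $\ell\mapsto n(\ell)$, which takes all
large integer values, with the following properties.
\begin{enumerate}
\item The printer visits $O(\log\tau)$ cells during its first $\tau$ steps.
\item For every word $u$,
\[
\max_{\ell\le s\le\ell^2}\Bigl|\freq(u,o_{s+\ell}\cdots o_{s+1})-\per{w_{n(\ell)}}([u])\Bigr|
\xrightarrow[\ell\to\infty]{}0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a Turing machine that lists $w_1,w_2,\dots$, at most one letter per step. Let $\nu(m)$
be the number of words that it completes in $\lfloor\log_2m\rfloor$ steps, and let $w_0$ be
any single letter. Then $\nu$ is nondecreasing and unbounded, and
\[
\nu(2m)\le\nu(m)+1,\qquad|w_{\nu(m)}|\le1+\log_2m .
\]
Put $n(\ell)=\nu(\lfloor\log_2\ell\rfloor)$. This function takes all large values, since it
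is unbounded and increases by at most $1$ at a time. Let $u_m$ be the prefix of length $2m$
of $w_{\nu(m)}w_{\nu(m)}\cdots$. It can be computed in time polynomial in $m$ and space
$O(m)$.

The printer works in stages $m=1,2,\dots$. During stage $m$ it stays in the cells
$0,\dots,m$, the first and last of which are marked. A large enough tape alphabet leaves
room for the following two phases.
\begin{itemize}
\item It computes $u_m$ and stores it in the cells $1,\dots,m$, two letters per cell. What
it prints during this phase does not matter.
\item It makes $2^m$ round trips from cell $0$ to cell $m$ and back. On the way out it
increments an $m$-bit number, kept on a separate track, to count the trips. On the way
back it prints the pair stored in each cell that it leaves. So each trip prints exactly
$u_m$.
\end{itemize}
Then it moves the right-hand mark to cell $m+1$. Stage $m$ lasts $m2^{m+1}+m^{O(1)}$ steps,
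so step $\tau$ belongs to a stage $m\sim\log_2\tau$. This proves (1). By \eqref{eq:count},
the letter $o_s$ is printed in a stage $m\sim\log_2s$.

Now let $\ell$ be large, $m_0=\lfloor\log_2\ell\rfloor$ and $\ell\le s\le\ell^2$. The word
$o_{s+\ell}\cdots o_{s+1}$ is printed during stages $m\in[m_0/2,4m_0]$. Apart from
$(\log\ell)^{O(1)}$ letters, it consists of complete blocks $u_m$. For these $m$ we have
$|\nu(m)-n(\ell)|\le2$. Since $\dM(\per{w_n},\per{w_{n+1}})\to0$, it follows that
\[
\freq(u,u_m)=\per{w_{\nu(m)}}([u])+O\Bigl(\frac{\log m}{m}\Bigr)=\per{w_{n(\ell)}}([u])+o(1),
\]
uniformly in these $m$. The positions at which an occurrence of $u$ would not lie inside one
block form a proportion $O(1/m_0)$ of all positions. This proves (2).
\end{proof}

\subsection{The local rule}\label{sec:rule}

Let $\Gamma$ be the tape alphabet of this printer, $\beta\in\Gamma$ its blank, $Q$ its set
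of states and $q_0$ its initial state. The set $T=\Gamma\times(Q\sqcup\{\varnothing\})$
describes a tape cell with or without the head. Put
\[
\B=\A\times\bigl(T\sqcup\{\square,*,\mk\}\bigr)\times\{0,1\}^3 .
\]
Cell $i$ thus holds a \emph{letter} $a_i$, a \emph{machine symbol} $m_i$ and three bits
$p^1_i,p^2_i,p^3_i$. We identify $a\in\A$ with $(a,\square,0,0,0)$. In the definition of
$F$, a prime denotes the updated value.

\subsubsection{Particles}
Cell $i$ carries a \emph{particle of type $k$} if $p^k_i=1$. Types are read modulo $3$, and
particles of type $1$ are called \emph{walls}. The velocities are $c_1=0$, $c_2=-1$,
$c_3=1$, and the rule is
\begin{equation}\label{eq:particles}
(p^k_{i+c_k})'=p^k_i\,(1-p^{k+1}_i).
\end{equation}
In words, a particle of type $k$ moves at velocity $c_k$, and disappears when it shares a
cell with a particle of type $k+1$.

\subsubsection{Machine symbols and letters}
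We set $a_i'=a_{i-1}$, except where (R4) says otherwise. The symbol $m_i'$ is given by the
first of the following rules that applies.
\begin{itemize}
\item[(R1)] If cell $i-1$ carries a wall, then $m_i'=\mk$ when $m_i\in\{*,\mk\}$, and
$m_i'=*$ otherwise.
\item[(R2)] If $m_{i-1}\in\{\square,*\}$, then $m_i'=\square$.
\item[(R3)] If $m_i=\square$, the right neighbour is ignored. We set $m_i'=(\beta,q_0)$ if
$m_{i-1}=\mk$, and $m_i'=(\beta,q)$ if cell $i-1$ holds a head that moves right into state
$q$. Otherwise $m_i'=\square$.
\item[(R4)] If $m_i\in T$ and the cells $i-1,i,i+1$ hold at most one head, then $m_i'\in T$
is the content of the tape cell after one step of the printer. Neighbours that are not in $T$ count as
cells without a head. If the head moves left and prints $ab$, then $a_i'=a$ when it comes
from $i+1$, and $a_i'=b$ when it leaves $i$.
\item[(R5)] In all other cases, $m_i'=\square$.
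\end{itemize}
This defines a cellular automaton $F$ of radius one. Only (R1) produces the symbols $*$ and
$\mk$.

\subsection{Collisions and lifetimes}\label{sec:collisions}

From now on $\epsilon$ is small, and we work in the stationary diagram of some
$\pi\in\M_\epsilon$. Let $v_k=(c_k,1)$, and note that
\begin{equation}\label{eq:middle}
v_2+v_3=2v_1 .
\end{equation}
The \emph{age} of a particle of type $k$ at a site $z$ is the least $h\ge0$ such that
$z-hv_k$ is an error, and this error is its \emph{birthplace}. By \eqref{eq:particles}:
\begin{equation}\label{eq:past}
\begin{gathered}
\text{if $z$ carries a particle of type $k$ and age at least $h$, then for $1\le i\le h$}\\
\text{the site $z-iv_k$ carries a particle of type $k$ and none of type $k+1$.}
\end{gathered}
\end{equation}
A \emph{$k$-segment} of length $L$ is a set $\{z-iv_k:1\le i\le L\}$. We use the scales
\[
\lambda=2\lceil(\ln\epsilon)^2\rceil,\qquad L_k=\lambda^k\lceil\epsilon^{-1/2}\rceil\quad(k=0,1,2,3).
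\]
An event is \emph{negligible} if its probability is $O(\epsilon^r)$ for every $r$, uniformly
in $\pi$ and in the site or segment concerned. A union of polynomially many (in $1/\epsilon$)
such events is again negligible.

\begin{prop}\label{prop:lifetime}
The following events are negligible:
\begin{enumerate}
\item a given site carries a particle of type $k$ and age at least $L_k$, for $k=1,2,3$;
\item a given $3$-segment of length $L_3$ contains no wall.
\end{enumerate}
\end{prop}

Near a long trajectory of type $k$, the noise creates many particles of type $k+1$ that are
aimed at it. One of them arrives, provided that their own predators, of type $k-1$, are
young. To make this precise, fix $k\in\{1,2,3\}$ and put
\[
L=L_{k-1},\qquad d=\lfloor1/(\epsilon L)\rfloor,\qquad\text{so that}\quad
1\le d\le L_0\le L\quad\text{and}\quad\tfrac12\le\epsilon dL\le1 .
\]
Call a site $z$ \emph{$k$-exposed} if the parallelogram
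\[
P(z)=\{z-iv_{k+1}-hv_{k-1}:0\le i\le d,\ 0\le h\le L\}
\]
contains exactly one error, this error is of the form $z-jv_{k+1}$ with $1\le j\le d$, and
its symbol has a particle of type $k+1$ and none of type $k-1$. This depends on the noise
alone.

\begin{lem}\label{lem:exposed}
\leavevmode
\begin{enumerate}
\item Suppose that $z$ is $k$-exposed, and that every particle of type $k-1$ on the sites
$z-iv_{k+1}$, $1\le i\le d$, has age at most $L$. Then $z$ carries a particle of type $k+1$.
\item The event that a given $k$-segment of length $L_k/2$ has no $k$-exposed site is
negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A particle of type $k-1$ on one of these sites would have its birthplace in $P(z)$. The
only error in $P(z)$ has no such particle, so there is none. The particle of type $k+1$ born
at $z-jv_{k+1}$ therefore meets neither a predator nor an error, and it reaches $z$.

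(2) Let $I$ be a $k$-segment of length $d$, and let $U=\bigcup_{z\in I}P(z)$. The linear
form $\varphi(i,t)=i-c_{k-1}t$ vanishes on $v_{k-1}$, and has absolute value $1$ or $2$ on
$v_k$ and on $v_{k+1}$. On $U$, the values of $\varphi$ therefore lie among $4d$ consecutive
integers, while the time takes at most $2d+L\le3L$ values. Hence
$|U|\le12dL\le12/\epsilon$, and the translates of $U$ by multiples of $4dv_k$ are disjoint.

The $d^2$ sites $z-jv_{k+1}$, with $z\in I$ and $1\le j\le d$, are distinct. If one of them
is the only error in $U$ and receives a suitable symbol, then $I$ has a $k$-exposed site.
This event depends only on the noise in $U$, and its probability is at least
\[
d^2\,\frac{\epsilon}{|\B|}\,(1-\epsilon)^{12/\epsilon}\ge\kappa\epsilon d^2
\]
for a constant $\kappa>0$. A $k$-segment of length $L_k/2=\lambda L/2$ contains at least
$\lambda L/(16d)$ translates of $I$ spaced by $4dv_k$, and these give independent trials.
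They all fail with probability at most
$\exp(-\kappa\epsilon dL\lambda/16)\le\exp(-\kappa\lambda/32)$, which is $O(\epsilon^r)$ for
every $r$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,0.2) -- (2.2,2.4) -- (2.2,3.8) -- (0,3.8) -- cycle;
\draw[very thick] (0,0) -- (0,3.8);
\draw[->] (-1.6,-0.2) -- (-0.06,1.34);
\draw[->] (-1.6,0.9) -- (-0.06,2.44);
\node[left] at (-1.3,1.5) {type $3$};
\fill (1,2.1) circle (2pt);
\draw[->,thick] (1,2.1) -- (0.06,3.04);
\node at (1.25,2.85) {type $2$};
\node[left] at (0,3.1) {$z$};
\node[below] at (0,0) {wall};
\begin{scope}[xshift=9cm,yshift=3.8cm]
\fill[gray!20] (-0.5,0) -- (0.5,0) -- (-3,-3.5) -- (-4,-3.5) -- cycle;
\draw[line width=2pt] (0,0) -- (0.25,0);
\node[above] at (0.1,0) {window};
\draw[very thick] (-2.2,-3.6) -- (-2.2,-1.2);
\fill (-2.2,-3.6) circle (2pt);
\node[right] at (-2.2,-3.6) {$(x,t_0)$};
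\draw[->] (-2.2,-2.32) -- (0.04,-0.08);
\node[right] at (-0.6,-1.3) {$S_3$};
\end{scope}
\end{tikzpicture}
\caption{Time goes up. Left: a wall stops the particles of type $3$, and so protects the
particles of type $2$ that come to destroy it. Right: a window shows the output of the last
wall that crossed its stream (Section~\ref{sec:window}).}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:lifetime}]
We begin with the walls. Here the hypothesis of Lemma~\ref{lem:exposed}(1) comes for free,
because their velocity lies between the other two. Let $z_0$ carry a wall of age at least
$L_1$. By \eqref{eq:past}, the sites $z_0-iv_1$ with $1\le i\le L_1$ carry walls and no
particle of type $2$. Suppose that one of the first $L_1/2$ of them, say $z$, is
$1$-exposed.

Consider a particle of type $3$ at $z-iv_2$, where $1\le i\le d$. If its age were at least
$i$, then by \eqref{eq:past} and \eqref{eq:middle} there would be no wall at
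\[
z-iv_2-iv_3=z-2iv_1 .
\]
But there is a wall at that site, since $2i\le2L_0\le L_1/2$. So the age is less than
$i\le L_0$. Lemma~\ref{lem:exposed}(1) now puts a particle of type $2$ at $z$, a
contradiction. Hence none of those $L_1/2$ sites is $1$-exposed, and
Lemma~\ref{lem:exposed}(2) gives assertion (1) for $k=1$.

Now let $k\in\{2,3\}$, and assume assertion (1) for $k-1$. Let $J$ be a $k$-segment of
length $L_k$. Outside a negligible event, $J$ has a $k$-exposed site, and all particles of
type $k-1$ on the sites $z-iv_{k+1}$, with $z\in J$ and $1\le i\le d$, have age less than
$L_{k-1}$. Then $J$ contains a particle of type $k+1$, by Lemma~\ref{lem:exposed}(1). In
view of \eqref{eq:past}, this proves assertion (1) for $k$. For $k=3$ it also proves
assertion (2).
\end{proof}

\subsection{The output of an undisturbed wall}\label{sec:wall}

The next lemma is deterministic. It assumes nothing about the letters and machine symbols
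that are present when the wall is born.

\begin{lem}\label{lem:wall}
Let $\ell\ge1$. Suppose that in the rectangle $[x,x+\ell+2]\times[t_0-1,t_1]$ the only error
is $(x,t_0)$, and that the walls are exactly at the sites $(x,t)$ with $t_0\le t\le t_1$.
Suppose also that the printer does not reach cell $\ell$ in its first $t_1-t_0$ steps. Then,
for every $s\ge1$ with $t_0+3+\ell+s\le t_1$, the site $(x+2+\ell,\ t_0+3+\ell+s)$ has letter
$o_s$ and machine symbol $\square$.
\end{lem}

\begin{proof}
There is no wall at $(x,t_0-1)$ and no error at $(x+1,t_0)$, so the machine symbol at
$(x+1,t_0)$ is neither $*$ nor $\mk$. By (R1), column $x+1$ then shows $*$ at time $t_0+1$,
and $\mk$ from time $t_0+2$ to time $t_1$. By (R2), column $x+2$ shows $\square$ at time
$t_0+2$. At time $t_0+3$, the columns $x+2$ and $x+3$ show $(\beta,q_0)$ and $\square$, by
(R3) and (R2).

Write $\langle j,\tau\rangle$ for the site $(x+2+j,\ t_0+3+\tau)$, where $0\le j\le\ell$ and
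$0\le\tau\le t_1-t_0-3$. Let $e(\tau)<\ell$ be the rightmost cell visited by the printer in
$\tau$ steps. We claim that the machine symbols at the sites $\langle j,\tau\rangle$ are
\begin{itemize}
\item the configuration of the printer after $\tau$ steps, for $0\le j\le e(\tau)$;
\item $\square$, for $e(\tau)<j\le\min(\tau+1,\ell)$.
\end{itemize}
We have just checked this for $\tau=0$. To pass from $\tau$ to $\tau+1$, apply (R4) to the
cells $j\le e(\tau)$, (R3) to the cell $e(\tau)+1$, and (R2) to the cells
$e(\tau)+2\le j\le\min(\tau+2,\ell)$. In each case the new machine symbol depends only on
symbols covered by the claim and on the symbol $\mk$ in column $x+1$.

Letters are copied along the diagonals $\tau-j=s$, except where the head prints. By
\eqref{eq:count}, a left move from $\langle j,\tau\rangle$ prints
$o_{\tau-j+2}\,o_{\tau-j+1}$. Rule (R4) places these two letters at
$\langle j-1,\tau+1\rangle$ and $\langle j,\tau+1\rangle$. So each printed letter $o_s$ is
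placed on the diagonal $\tau-j=s$, and no other letter is printed there. Since the head stays
in the cells $j<\ell$, \eqref{eq:count} shows that $o_s$ is printed within $\ell+s$ steps.
It is then carried to $\langle\ell,\ell+s\rangle$, where the machine symbol is $\square$ by
the claim.
\end{proof}

\subsection{Local description of the invariant measures}\label{sec:window}

Put $N=L_3$ and $\ell=\lfloor\epsilon^{-1/3}\rfloor$. As $N$ equals $\epsilon^{-1/2}$ up to a
power of $\ln(1/\epsilon)$, we have
\begin{equation}\label{eq:scales}
\ell=o(N),\qquad N=o(\ell^2),\qquad\epsilon N\ell\to0,\qquad\epsilon^2N^3\ell\to0 .
\end{equation}

\begin{prop}\label{prop:window}
With a probability that tends to $1$ as $\epsilon\to0$, uniformly in $\pi\in\M_\epsilon$,
there is $s\in[\ell,\ell^2]$ such that
$X^0_0\cdots X^0_{\ell-1}=o_{s+\ell}\cdots o_{s+1}$.
\end{prop}

\begin{proof}
Let $\Lambda_r=[-r,r]\times[-r,0]$, and for $k=1,2,3$ define the strip
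\[
S_k=\{(i,t)\in\Lambda_{4N}:|i-c_kt|\le3\ell\}.
\]
Consider the following events.
\begin{itemize}
\item[(E1)] All particles in $\Lambda_{3N}$ have age less than $N$, and there is a wall at
$(-j,-j)$ for some $1\le j\le N$.
\item[(E2)] There is no error in $S_1\cup S_2\cup S_3$.
\item[(E3)] The columns of any two distinct errors in $\Lambda_{4N}$ differ by more than
$2\ell$.
\item[(E4)] For every $z\in S_3$, there is a wall at $z$ if and only if there is one at
$z-v_1$.
\end{itemize}
The failure of (E1) is negligible by Proposition~\ref{prop:lifetime}. By union bounds, (E2)
and (E3) fail with probabilities $O(\epsilon N\ell)$ and $O(\epsilon^2N^3\ell)$. For (E4), a
wall at $z$ without a wall at $z-v_1$ requires an error at $z$, so it has probability at most
$\epsilon$. The reverse situation has the same probability, because by stationarity the two
sites are equally likely to carry a wall. So (E4) fails with probability
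$O(\epsilon N\ell)$. By \eqref{eq:scales}, we may assume that all four events hold.

\emph{The last wall on the stream.} By (E1) and (E2), there is no particle of type $k$ in
$S_k\cap\Lambda_{3N}$, since its birthplace would be in $S_k$. In particular the window
$\{(i,0):0\le i<\ell\}$ carries no particle. Let $x$ be the largest negative integer such that
there is a wall at $(x,x)$. Then $-N\le x<-3\ell$.

The strip $S_3$ has no wall in the columns $x<i<\ell$. For $i<-3\ell$ this follows from (E4)
and the maximality of $x$. For $i\ge-3\ell$ the sites concerned lie in
$S_1\cap\Lambda_{3N}$.

Let $(x,t_0)$ be the birthplace of the wall at $(x,x)$. By (E1) and (E2),
\[
x-N<t_0<x-3\ell .
\]
By \eqref{eq:past} and (E4), the wall is present from time $t_0$ to time $t_1=x+3\ell$.

\emph{This wall is undisturbed.} By (E3), the site $(x,t_0)$ is the only error of
$\Lambda_{4N}$ in the columns $x,\dots,x+2\ell$. By (E1), it is the birthplace of every wall
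of $\Lambda_{3N}$ in these columns. Moreover $t_1-t_0\le N+3\ell$, so in $t_1-t_0$ steps the
printer visits only $O(\log N)=o(\ell)$ cells. Thus Lemma~\ref{lem:wall} applies.

\emph{Its output reaches the window.} Let $0\le i<\ell$, and apply Lemma~\ref{lem:wall} to
the index $x-t_0-1-i$. The site $(x+2+\ell,\ x+2+\ell-i)$ has letter $o_{x-t_0-1-i}$ and
machine symbol $\square$. The diagonal from this site to $(i,0)$ lies in $S_3$, in columns
strictly between $x$ and $\ell$, so it meets no error and no wall. By (R2), the letter and the
symbol $\square$ are copied all along it. Since $(i,0)$ carries no particle,
$X^0_i=o_{x-t_0-1-i}$.

This is the assertion with $s=x-t_0-1-\ell$, which satisfies $2\ell\le s\le N\le\ell^2$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_\epsilon=n(\lfloor\epsilon^{-1/3}\rfloor)$. By \eqref{eq:freq},
Proposition~\ref{prop:window} and Lemma~\ref{lem:printer}(2), every word $u\in\B^*$ satisfies
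\[
\sup_{\pi\in\M_\epsilon}\Bigl|\pi([u])-\per{w_{n_\epsilon}}([u])\Bigr|\xrightarrow[\epsilon\to0]{}0 .
\]
Hence, for any $\epsilon_j\to0$ and any $\pi_j\in\M_{\epsilon_j}$, the sequences $(\pi_j)$ and
$(\per{w_{n_{\epsilon_j}}})$ have the same accumulation points. Since $n_\epsilon\to\infty$,
these points belong to $\K$. So $\Ml\subset\K$.

Conversely, let $\mu\in\K$, and let $(\pi_\epsilon)_{\epsilon>0}$ be any family with
$\pi_\epsilon\in\M_\epsilon$. The measure $\mu$ is an accumulation point of $(\per{w_n})$, and
$n_\epsilon$ takes all large integer values as $\epsilon\to0$. So we can choose
$\epsilon_j\to0$ with $\per{w_{n_{\epsilon_j}}}\to\mu$, and then $\pi_{\epsilon_j}\to\mu$.
Therefore $\Ml=\K$, and this set is uniformly approached.
\end{proof}

\begin{rem}
The law of the symbols received by the errors was used only in Lemma~\ref{lem:exposed}(2),
through the constant $\kappa$. As in~\cite{MS24}, the same automaton therefore realizes $\K$
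when the uniform law on $\B$ is replaced by any fixed law of full support.
\end{rem}

\end{document}
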